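\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Universal four--body spectrum produced by the exchange of a resonant pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider four particles with finite range pair potentials. Particles $1,2$ move in $\R^3$ and have a zero energy resonance, while particles $3,4$ are confined to a plane. No subsystem has negative spectrum, and the triples $\{1,2,3\}$ and $\{1,2,4\}$ are at their binding thresholds. We prove that there are infinitely many four--body bound states and that their energies satisfy $\ln|E_n|\sim-\frac14\pi^2n^2\sin^2\vartheta$, where the angle $\vartheta$ depends only on the masses. This establishes, for arbitrary masses, the semisuper Efimov effect in mixed dimensions predicted by Nishida. The proof rests on the universal tail of a three--particle threshold state that contains a resonant pair.
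\end{abstract}

\section{Introduction}\label{sec:1}

Let particles $1,2$ move in $\R^3$ and let particles $3,4$, which we call cores, be confined to a plane. After removal of the center of mass motion along the plane the Hamiltonian reads
\begin{equation}\label{ham}
H=H_0+v_{12}+\sum_{i=1,2}\ \sum_{a=3,4}v_{ia}+v_{34}.
\end{equation}
The pair potentials have finite range; precise conditions are given in Sec.~\ref{sec:3}. Suppose that no subsystem has negative spectrum, that the pair $\{1,2\}$ has a zero energy resonance, and that both triples $\{1,2,a\}$ are at the threshold of binding. We ask whether $H$ has infinitely many negative eigenvalues, and how they accumulate.

For three particles in $\R^3$, two resonant pairs produce infinitely many levels \cite{efimov,yafaev,sobolev}. For four particles in $\R^3$ without resonant pairs, a triple at threshold has a square integrable ground state and the number of levels is finite \cite{grid4,bbv3}. Gridnev \cite{grid} showed that one resonant pair changes the threshold behavior of a triple. Its wave function is then dominated by a tail that does not depend on the potentials and whose squared norm diverges logarithmically. He later conjectured, for unconfined particles, that two such triples sharing the pair give a four--body Efimov effect \cite[Conjecture~1]{grid4}.

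Nishida \cite{nishida}, starting from the effective theory of two--neutron halos \cite{hongo}, argued that the exchange of the pair induces a nearly scale invariant attraction between the cores. For cores confined to a plane he predicted an infinite series of levels with $\ln|E_n|$ proportional to $-n^2$. This is called the semisuper Efimov law. It had first been predicted for four bosons in two dimensions \cite{nishida17}, and the purely planar four--particle problem has been studied rigorously by Rau and Schulz \cite{rau}. Efimov--type effects in mixed dimensions \cite{nt} are listed as an open mathematical problem in \cite{bbv12}; absence of the effect for three particles on lines is proved in \cite{hsv}. To our knowledge the prediction of \cite{nishida} has not been proved, not even the infiniteness of the spectrum.

Let $N(z)$ be the number of eigenvalues of $H$ below $-z$. Our main result (Theorem~\ref{th:2}) is
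\begin{equation}\label{law}
\lim_{z\to+0}\frac{N(z)}{\sqrt{|\ln z|}}=\frac{2}{\pi\sin\vartheta},\qquad
\sin^2\vartheta:=\frac{M(M+m_3+m_4)}{(M+m_3)(M+m_4)},
\end{equation}
where $m_i$ are the masses and $M=m_1+m_2$.

The idea that we take from \cite{grid} is that the universal tail controls the threshold state. Here it fixes two numbers at once. The coefficient of the logarithm in the norm determines the kinetic energy of a triple moving past the other core. The flux carried by the tail determines the exchange energy. Their ratio does not depend on the potentials, and this gives (\ref{law}). We also use sums of zero energy solutions, as in the variational proofs of the Efimov effect \cite{os,tamura}, and the slowly varying cutoffs of Vugal'ter and Zhislin \cite{vz}.

Sec.~\ref{sec:2} gives a pointwise version of the three--particle tail. Sec.~\ref{sec:3} contains the four--particle theorem and ends with a short non--rigorous derivation of (\ref{law}). Sec.~\ref{sec:phys} is devoted to applications.

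\section{The Three--Particle Case Revisited}\label{sec:2}

We write $\jb x=(1+|x|^2)^{1/2}$, and $A\asymp B$ if $A/B$ lies between two positive constants. We fix a smooth function $0\le\eta\le1$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. A Schr\"odinger operator $h$ with bounded potential is called \emph{critical} if $h\ge0$, but $h-w\ge0$ fails for every bounded $w\ge0$ that is not a.e.\ zero. Two groups of standard facts will be used.

\begin{itemize}
\item[F1] (See \cite{pinchover}.) A critical operator has a positive solution of $h\psi=0$, unique up to a factor. It has minimal growth: if $u$ is a positive supersolution outside a ball and $\psi\le u$ on the boundary of the ball, then $\psi\le u$ outside the ball. If $h\ge0$ is not critical, then for every ball $B$ there is $c>0$ with $h\ge c1_B$. If $h$ has a positive supersolution in an open set, then $h\ge0$ on functions supported there.
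\item[F2] (See \cite{fks} and \cite[Chs.~3, 15]{hkm}.) Let $w$ be a Muckenhoupt $A_2$ weight on $\R^n$, $n\ge2$. Let $A$ be the shell with radii $s,4s$ and $A^*$ the shell with radii $s/2,8s$. Then $\int_Aw|g-g_A|^2\le Cs^2\int_{A^*}w|\nabla g|^2$, where $g_A$ is the weighted mean. If $\tilde w\asymp w$, $\omega\ge0$ and $-\dv(\tilde w\nabla\omega)\ge0$ in $A^*$, then the weighted mean of $\omega^\gamma$ over $A$ is at most $C\inf_A\omega^\gamma$. The constants $C,\gamma>0$ do not depend on $s$.
\end{itemize}
F2 is usually stated for balls, and the version for shells follows by chaining a fixed number of balls. We apply it to $w=\jb x^{-2}$, where $x\in\R^3$ denotes three of the $n$ coordinates. This weight is in $A_2$. Indeed, on a ball of radius $s$ either $\jb x$ is comparable to a constant, or the means of $\jb x^{\pm2}$ are at most $Cs^{\pm2}$.

Let $\xi=(x,y)\in\R^3\times\R^3$ and $d=|\xi|$. Consider
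\begin{equation}
h=-\Delta_\xi+v_{12}(x)-U,\qquad U:=-v_1(x_1)-v_2(x_2).
\end{equation}
Here $x_1,x_2$ are orthogonal projections of $\xi$ onto three--dimensional subspaces, and any two of the subspaces $\{x=0\}$, $\{x_1=0\}$, $\{x_2=0\}$ meet only at the origin. The potentials are bounded and have compact supports. We assume that $v_{12}$ is radial, that $-\Delta_x+v_{12}$ is critical, and that $-(1-c_0)\Delta_{x_i}+v_i\ge0$ for some $c_0>0$. By F1 the positive solution $\phi(x)$ of the resonant pair is radial, and we can normalize it so that $\phi=1/|x|$ for $|x|\ge r_0$. In particular $\phi\asymp\jb x^{-1}$.

\begin{theorem}\label{th:1}
Suppose that $h$ is critical. Its positive zero energy solution can be normalized so that
\begin{gather}
\psi\asymp\phi(x)\jb\xi^{-2},\qquad
\frac{d^2\psi}{\phi(x)}\to1\quad\text{as }\min(|x_1|,|x_2|)\to\infty,\label{tail}\\
\int_{d\le s}\psi^2\,d\xi=(4\pi^3+o(1))\ln s\quad(s\to\infty),\qquad
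\int U\psi\phi\,d\xi=8\pi^3.\label{two}
\end{gather}
The last integral converges absolutely.
\end{theorem}

The profile $|x|^{-1}d^{-2}$ is the one found in \cite{grid}, where it is obtained in the $L^2$ sense for spreading bound states, and formally from a Neumann condition for $|x|\psi$. The number $4\pi^3=\int_{S^5}|x|^{-2}$ is the normalization of the angular distribution in \cite{grid}. We need the profile pointwise, including the region of bounded $x$, and for a core that moves in a plane.

\begin{proof}[Proof of Theorem~\ref{th:1}]
We first construct sub-- and supersolutions for large $d$. Put $L=\phi^{-2}\dv\phi^2\nabla$, so that $(-\Delta+v_{12})\phi u=-\phi Lu$. Define a radial function $q(x)$ by
\[
q'(r)=2\bigl(r\phi(r)\bigr)^{-2}\int_0^r\bigl(s\phi(s)\bigr)^2ds .
\]
Then $Lq=2$. With a suitable additive constant, $q=(r-a_0)^2$ for $r\ge r_0$ and some $a_0\in\R$. Hence $S:=q(x)+|y|^2=d^2+O(d)$ satisfies $LS=8$ and $|\nabla S|^2=4S+O(1)$. For $P_s:=\phi S^{-s}$ this gives
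\begin{equation}\label{Ps}
(-\Delta+v_{12})P_s=\bigl[4s(1-s)S^{-1}+O(d^{-4})\bigr]P_s .
\end{equation}

Next we correct for the non--resonant pairs. Since $-\Delta+v_i\ge-c_0\Delta$ on $\R^3$, the equation $(-\Delta+v_i)u=F$ has a solution in $\dot H^1(\R^3)$ for every bounded $F$ with compact support. This solution is $C^1$ and harmonic near infinity, so $u=O(\jb{x_i}^{-1})$ and $\nabla u=O(\jb{x_i}^{-2})$. For $F=-v_i$ the function $\theta_i=1+u$ solves $(-\Delta+v_i)\theta_i=0$. Testing this equation with the negative part of $\theta_i$ and using Harnack's inequality gives $\theta_i\asymp1$. For $F=-v_i\jb{x_i}^{-1/2}$ the function $w_i=\jb{x_i}^{-1/2}+u$ satisfies
\[
(-\Delta+v_i)w_i\ge\tfrac14\jb{x_i}^{-5/2},\qquad |w_i|+\jb{x_i}|\nabla w_i|\le C\jb{x_i}^{-1/2}.
\]
Choose smooth functions $0\le\kappa_i\le1$, homogeneous of degree zero, with $\kappa_i=1$ in a conical neighborhood of $\{x_i=0\}$. We take their supports disjoint from each other and from $\{x=0\}$, apart from the origin. Set
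\[
\Theta=1+\sum_i\kappa_i(\theta_i-1),\qquad Z_s=d^{-5/4-2s}\sum_i\kappa_iw_i,\qquad
b=\sum_i1_{\supp\kappa_i}\jb{x_i}^{-5/2}.
\]
For large $d$ we then have
\begin{gather}
h\Theta P_s=\bigl[4s(1-s)S^{-1}+O(d^{-4})\bigr]\Theta P_s+O(b\,d^{-3/2-2s}),\label{bar1}\\
hZ_s\ge d^{-5/4-2s}\bigl(\tfrac18b-Cd^{-5/2}\bigr).\label{bar2}
\end{gather}
Indeed, on $\supp\kappa_i$ we have $P_s\asymp d^{-1-2s}$, and the terms in $h\Theta P_s$ not accounted for by (\ref{Ps}) are $O(\jb{x_i}^{-2}d^{-2-2s})$. This gives (\ref{bar1}). In $hZ_s$ the terms with a derivative on $\kappa_id^{-5/4-2s}$ are $O(\jb{x_i}^{-3/2}d^{-9/4-2s})$. They are absorbed by the main term where $|x_i|/d$ is small, and elsewhere all terms are $O(d^{-15/4-2s})$. This gives (\ref{bar2}).

Note that $P_s\ge cd^{-1-2s}$ everywhere for large $d$. Therefore $B:=Z_1-\Theta P_{9/8}$ satisfies
\[
hB\ge c\,(d^{-9/4}P_1+d^{-13/4}b)\ge|h\Theta P_1|,\qquad |B|\le Cd^{-1/4}P_1 .
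\]
Thus $u_\pm:=\Theta P_1\pm B$ obey $\pm hu_\pm\ge0$ and $u_\pm=\Theta\phi\, d^{-2}(1+o(1))$. In the same way $\bar u:=\Theta P_{1/2}+Z_{1/2}$ is a positive supersolution for large $d$, and $\bar u/u_-\to\infty$.

For large $R$ put $A_+(R)=\max_{d=R}\psi/u_+$ and $A_-(R)=\min_{d=R}\psi/u_-$. Then
\begin{equation}\label{comp}
A_-(R)u_-\le\psi\le A_+(R)u_+\qquad(d\ge R).
\end{equation}
The upper bound is F1. For the lower bound apply the maximum principle for $\dv(\psi^2\nabla\,\cdot\,)$ to $(A_-(R)u_--\epsilon\bar u)/\psi$ on large shells and let $\epsilon\to0$. By (\ref{comp}) the first relation in (\ref{tail}) holds, $A_+$ is non--increasing, $A_-$ is non--decreasing, and $0<A_-(\infty)\le A_+(\infty)<\infty$.

The functions $\omega_+=A_+(R)u_+/\psi-1$ and $\omega_-=1-A_-(R)u_-/\psi$ are non--negative supersolutions of $-\dv(\psi^2\nabla\,\cdot\,)$ for $d>R$. Their minima on the sphere $d=4R$ equal $|A_\pm(R)/A_\pm(4R)-1|$ and so tend to zero. By F2 the means of $\omega_\pm^\gamma$ over $2R\le d\le8R$ tend to zero. If $A_+(\infty)>A_-(\infty)$, then $\omega_++\omega_-$ stays above a positive constant on this shell, which is a contradiction. So the limits coincide, and we normalize them to $1$. Now (\ref{comp}) gives the second relation in (\ref{tail}).

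By (\ref{tail}) and dominated convergence, $s\int_{d=s}\psi^2\to\int_{S^5}|x|^{-2}=4\pi^3$. This gives the first relation in (\ref{two}). On $\supp U$ we have $\psi\phi\le C\jb\xi^{-4}$, and the part of $\supp U$ with $d\le s$ has volume $O(s^3)$. Hence $U\psi\phi$ is integrable. Testing $h\psi=0$ with $\phi\,\eta(S/R^2)$ yields
\[
\int U\psi\phi\,\eta(S/R^2)\,d\xi=-\int\psi\phi\,L\bigl[\eta(S/R^2)\bigr]d\xi .
\]
After scaling $\xi$ by $R$, the right side converges to $-2\pi^3\int_0^\infty\bigl(8\eta'(u)+4u\eta''(u)\bigr)du=8\pi^3$.
\end{proof}

\section{The Four--Particle Case}\label{sec:3}

We set $\hbar=1$. The positions are $r_1,r_2\in\R^3$ and $r_3,r_4\in\R^2\times\{0\}$, and $v_{ik}$ is multiplication by a real function $V_{ik}(r_i-r_k)$. The configurations $X$ whose center of mass has no component along the plane form an eight--dimensional space. With the norm $\rho=|X|$, $\rho^2=2\sum m_i|r_i|^2$, we have $H_0=-\Delta$. The indices $i$ and $a$ take the values $1,2$ and $3,4$ respectively.

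Let $X_{ik}$ be the subspace $r_i=r_k$. The potential $v_{ik}$ depends only on the projection of $X$ onto $X_{ik}^\perp$. The codimension of $X_{34}$ is two, and that of the other $X_{ik}$ is three. The projection onto $X_{12}^\perp$ is denoted by $x$. Any two of $X_{12},X_{1a},X_{2a}$ intersect in the same two--dimensional plane $\Pi_a$. We decompose $X=(\xi_a,\zeta_a)$ with $\xi_a\in\Pi_a^\perp\cong\R^6$ and $\zeta_a\in\Pi_a$, and put $d_a=|\xi_a|$.

On $\Pi_3$ we have
\[
\rho^2=\frac{2(M+m_3)m_4}{M+m_3+m_4}\,|r_3-r_4|^2,\qquad d_4^2=\frac{2Mm_4}{M+m_4}\,|r_3-r_4|^2 .
\]
Hence $d_4=\rho\sin\vartheta$ on $\Pi_3$, and likewise $d_3=\rho\sin\vartheta$ on $\Pi_4$, with $\vartheta$ as in (\ref{law}). In particular $d_3^2+d_4^2\asymp\rho^2$. We put $U_a=-v_{1a}-v_{2a}$ and impose the following conditions.

\begin{itemize}
\item[R1] All $V_{ik}$ are bounded and have compact supports, $V_{12}$ is radial, and $V_{34}\ge0$.
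\item[R2] The operator $-\Delta_x+v_{12}$ on $\R^3$ and the operators $h_a=-\Delta_{\xi_a}+v_{12}-U_a$ on $\R^6$ are critical.
\item[R3] There is $c_0>0$ such that, for all $i$ and $a$,
\[
(1-c_0)H_0+v_{ia}\ge0,\qquad(1-c_0)H_0+v_{i3}+v_{i4}+v_{34}\ge0 .
\]
\end{itemize}
Lemma~\ref{lem:4} shows that these conditions can be met for any masses.

\begin{theorem}\label{th:2}
If R1--3 hold, then $\sigma_{ess}(H)=[0,\infty)$ and the number of negative eigenvalues is infinite. Their counting function satisfies (\ref{law}).
\end{theorem}

\begin{remark}
The effect involves all four particles. By R2 and R3 no subsystem has a negative eigenvalue, and by Theorem~\ref{th:1} the threshold states of the triples $\{1,2,a\}$ are not normalizable. The potentials $V_{12}$ and $V_{ia}$ may change sign. Since the $V_{ia}$ need not be radial, cores in two parallel planes are also covered.
\end{remark}

For the individual levels and for identical particles we obtain the following.

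\begin{theorem}\label{th:3}
If R1--3 hold, the negative eigenvalues $E_1\le E_2\le\dots$ of $H$ satisfy
\begin{equation}\label{levels}
\lim_{n\to\infty}n^{-2}\ln|E_n|=-\tfrac14\pi^2\sin^2\vartheta .
\end{equation}
If particles $1,2$ are identical, or particles $3,4$ are identical, then only finitely many bound states are odd under their exchange, and (\ref{levels}) holds for the even ones.
\end{theorem}

\begin{proof}
We have $N(|E_n|)<n\le N(|E_n|/2)$, so (\ref{levels}) follows from (\ref{law}). For the second statement we use inequality (\ref{final}) in the proof of Theorem~\ref{th:2}. The function $\Phi$ and the cutoffs in that proof are invariant under the exchange. For an odd wave function we therefore get $f_3=f_4=0$ in the first case and $f_3=-f_4$ in the second. In both cases $f_+=0$. By (\ref{final}) the form of $H$ on odd functions is then non--negative on a subspace of finite codimension.
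\end{proof}

Let $\psi_a(\xi_a)$ be the solution given by Theorem~\ref{th:1} for $h_a$, regarded as a function on $\R^8$. Put
\begin{equation}
\Phi=\psi_3+\psi_4,\qquad W=\Phi\,(U_3\psi_4+U_4\psi_3),\qquad\Gamma=\frac{16\pi^4}{\sin^2\vartheta}.
\end{equation}
Note that $\Phi\ge c\phi\rho^{-2}\ge c'\rho^{-3}$ for $\rho\ge1$. Since $H$ is real, it suffices to consider its quadratic form $Q$ on real Lipschitz functions with compact support. From $\Phi H\Phi=-W+v_{34}\Phi^2$ we get the ground state representation
\begin{equation}\label{gsr}
Q[\Phi g]=\cD-\int Wg^2+\int v_{34}\Phi^2g^2,\qquad\cD:=\int\Phi^2|\nabla g|^2 .
\end{equation}

We use the coordinates $(t,\alpha,\xi_a)$, where $t=\ln\rho$ and $\alpha$ is the polar angle of $\zeta_a$. In these coordinates
\begin{equation}\label{meas}
dX=\rho^2\,dt\,d\alpha\,d\xi_a\qquad(d_a<\rho).
\end{equation}
To a function $g$ we assign the averages
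\begin{equation}\label{aver}
F_a(t,\alpha)=\int\psi_a^2\,\omega_a\,g\,d\xi_a,\qquad
f_a(t)=\frac1{2\pi}\int_0^{2\pi}F_a\,d\alpha,\qquad
\omega_a=\frac{\eta(td_a/\rho)}{I_a(t)},
\end{equation}
where $I_a(t)=\int\psi_a^2\,\eta(td_a/\rho)\,d\xi_a=(4\pi^3+o(1))t$ by (\ref{two}). We write
\[
\|f\|^2=\int(f_3^2+f_4^2)\,dt,\qquad\cB=\cD+\|f\|^2 .
\]
For $0<\delta\le\delta_0$ define the cones and the layers
\[
\cC_a=\{d_a\le\delta\rho\},\qquad
\Lambda_a=\Bigl\{\delta^2\le\frac{d_a^2}{d_3^2+d_4^2}\le2\delta^2\Bigr\}.
\]
On $\Lambda_a$ we have $d_a\asymp\delta\rho$. The constant $\delta_0$ is small and fixed. In particular, $\cC_3$ meets $\cC_4$, $X_{14}$, $X_{24}$ and $X_{34}$ only at the origin, and similarly for $\cC_4$.

In Lemmas~\ref{lem:1}--\ref{lem:3}, $g$ is a real Lipschitz function with compact support in $\rho\ge R$, and $R$ is sufficiently large depending on $\delta$. The constants $C$ do not depend on $\delta$, $R$ or $g$, while $C_\delta$ may depend on $\delta$.

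\begin{lemma}\label{lem:1}
Let $\mu_a=|U_a|\psi_a\phi\,1_{\cC_a}+\psi_a^2\,1_{\Lambda_a}$. Then $\int\mu_a\,d\xi_a\le C$ for all $t\ge\ln R$ and all $\alpha$, and
\begin{gather}
\int\mu_a\,|g-f_a|^2\rho^{-2}\,dX\le C\delta^2\cD,\label{K1}\\
8\pi^4\int tf_a'^2\,dt\le\int_{d_a\le2\rho/t}\Phi^2|\nabla g|^2\,dX+\delta\cD,\label{K2}\\
\int e^{2t}(f_3^2+f_4^2)\,dt\le\|\Phi g\|^2,\label{K3}\\
\int\phi^2\rho^{-6}g^2\,dX\le C\cB .\label{K4}
\end{gather}
\end{lemma}

\begin{proof}
We drop the index $a$. The bound on $\int\mu\,d\xi$ follows from Theorem~\ref{th:1}. For $d\le\rho/2$ the derivatives in the coordinates $(t,\alpha,\xi)$ obey
\[
|\nabla_\xi g|\le2|\nabla g|,\qquad|\partial_\alpha g|\le\rho|\nabla g|,\qquad
|\partial_tg|^2\le\frac{\rho^2|\nabla g|^2}{1-d^2/\rho^2}.
\]
Put $\cE(t,\alpha)=\int_{d\le\rho/2}\psi^2|\nabla g|^2d\xi$. Then $\iint\rho^2\cE\,dt\,d\alpha\le\cD$. For fixed $t,\alpha$ let $g_j$ be the $\psi^2$--weighted mean of $g$ over $A_j$, where $A_0=\{d\le2\}$ and $A_j=\{2^{j-1}\le d\le2^{j+1}\}$ for $j\ge1$. We claim that, for a small constant $c_1>0$,
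\begin{equation}\label{poin}
\int_{d\le s}\bigl(\psi^2+|U|\psi\phi\bigr)|g-g_0|^2\,d\xi\le Cs^2\cE\qquad(1\le s\le c_1\rho).
\end{equation}

By (\ref{tail}) the sets $A_j$ and $A_j\cap A_{j+1}$ have $\psi^2$--weight comparable to $1$. By F2, $\int_{A_j}\psi^2|g-g_j|^2\le C4^j\cE$, and hence $|g_{j+1}-g_j|^2\le C4^j\cE$. Summing a geometric series gives $\int_{A_j}\psi^2|g-g_0|^2\le C4^j\cE$. On $A_j$ we have $|U|\psi\phi\le C2^{-4j}|U|$, and on the enlarged shell $A_j^*$ we have $\psi^2\ge c2^{-6j}$. Hardy's inequality in $x_1$ and $x_2$ gives $\int|U|u^2\le C\int|\nabla_\xi u|^2$. We apply it to $g-g_0$ times a cutoff adapted to $A_j$ and get
\[
\int_{A_j}|U|\psi\phi\,|g-g_0|^2\le C\int_{A_j^*}\psi^2\bigl(4^j|\nabla_\xi g|^2+|g-g_0|^2\bigr)\le C4^j\cE .
\]
Summation over $j$ proves (\ref{poin}).

By Jensen's inequality and (\ref{poin}) with $s=2\rho/t$,
\[
|F-g_0|^2\le Ct^{-3}\rho^2\cE,\qquad|\partial_\alpha F|^2\le Ct^{-1}\rho^2\cE .
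\]
The Poincar\'e inequality on the circle now gives $\iint|g_0-f|^2dt\,d\alpha\le C\cD/\ln R$. Together with (\ref{poin}) for $s=C\delta\rho$, this proves (\ref{K1}) once $\ln R\ge\delta^{-2}$.

Since $\int\psi^2\partial_t\omega\,d\xi=0$, we have
\[
\partial_tF=\int\psi^2\omega\,\partial_tg\,d\xi+\int\psi^2(\partial_t\omega)(g-g_0)\,d\xi .
\]
The square of the first term is at most $I^{-1}(1+Ct^{-2})\rho^2\int_{d\le2\rho/t}\psi^2|\nabla g|^2d\xi$. We have $I'=O(1)$, so $|\partial_t\omega|\le C/t$. By (\ref{poin}) the square of the second term is then at most $Ct^{-3}\rho^2\cE$. We multiply $|\partial_tF|^2$ by $I$, integrate, and use $2\pi I=(8\pi^4+o(1))t$. This gives (\ref{K2}).

Inequality (\ref{K3}) follows from $\int_{d\le2\rho/t}\psi^2g^2d\xi\ge IF^2$.

Finally, take the layer $\Lambda_3$ with $\delta=\delta_0$. It carries a fixed fraction of the $\phi^2$--weight of every shell $\Sigma=\{s\le\rho\le4s\}$, $s\ge1$. By F2 in $\R^8$,
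\[
\int_\Sigma\phi^2g^2\le Cs^2\int_{\Sigma^*}\phi^2|\nabla g|^2+C\int_{\Sigma\cap\Lambda_3}\phi^2g^2 .
\]
We divide by $s^6$ and sum over $s=4^j$. Since $\phi^2\rho^{-4}\le C\psi_3^2\le C\Phi^2$, inequality (\ref{K1}) gives (\ref{K4}).
\end{proof}

The next lemma evaluates the exchange term. We denote by $S_\rho$ the sphere of radius $\rho$ in $\R^8$.

\begin{lemma}\label{lem:2}
For $\rho\ge R$ we have $\bigl|\rho\int_{S_\rho\cap\cC_a}W-\Gamma\bigr|\le C\delta$. Moreover,
\begin{equation}\label{exch}
\int_{\cC_3\cup\cC_4}Wg^2\le\Gamma\|f\|^2+C\delta\cB .
\end{equation}
\end{lemma}

\begin{proof}
In $\cC_3$ and for $\rho\ge R$ we have $U_4=0$, $\dist(X,X_{i4})\ge c\rho$ and $d_4=\rho\sin\vartheta\,(1+O(\delta))$. By (\ref{tail}), $\psi_4=\phi\,(\rho\sin\vartheta)^{-2}(1+O(\delta))$ and $\Phi=\psi_3(1+O(\delta^2))$ there. Hence
\[
W=\frac{U_3\psi_3\phi}{\rho^2\sin^2\vartheta}\,\bigl(1+O(\delta)\bigr)\qquad\text{in }\cC_3,
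\]
and similarly in $\cC_4$. The first statement follows from (\ref{meas}) and (\ref{two}). For the second we use the first one, the bounds $|W|\le C\mu_a\rho^{-2}$ in $\cC_a$ and $|g^2-f_a^2|\le\delta f_a^2+2\delta^{-1}|g-f_a|^2$, and (\ref{K1}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Let $N(z)$ stand for the maximal dimension of a subspace on which $Q[\Psi]+z\|\Psi\|^2<0$. We shall see that it is finite for every $z>0$, so the negative spectrum is discrete. Weyl sequences supported away from all $X_{ik}$ show that $[0,\infty)\subset\sigma_{ess}(H)$.

We use the following one--dimensional fact. For $\lambda,t_0>0$ the form $\int_{t_0}^T(tf'^2-\lambda f^2)\,dt$, with $f(t_0)=0$ and with or without the condition $f(T)=0$, has
\begin{equation}\label{bessel}
\frac2\pi\sqrt{\lambda T}+O(1)\qquad(T\to\infty)
\end{equation}
negative eigenvalues. This follows from Sturm's theorem, because the solutions of $(tf')'+\lambda f=0$ are Bessel functions of order zero in the variable $2\sqrt{\lambda t}$.

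For $0<\sigma<1$ let $\ell_\sigma(u)$ be equal to $1$ for $u\le\sigma^2$, equal to $0$ for $u\ge\sigma$, and linear in $\ln u$ in between. In both halves of the proof we fix first $\delta$, then a small $\sigma$, and then a large $R$.

\emph{Lower bound on $N(z)$.} Put $\chi=1-\ell_\sigma(\dist(X,X_{34})/\rho)$. For small $\sigma$ we have $\chi=1$ on the cones $\cC_a$, and $\Phi^2\le C\rho^{-4}|x|^{-2}$ on $\supp\nabla\chi$. The subspace $X_{34}$ has codimension two and contains the $x$--directions. Therefore
\[
\rho\int_{S_\rho}\Phi^2|\nabla\chi|^2\le\frac C{|\ln\sigma|}\le\delta .
\]
For $\rho\ge R$ we have $v_{34}\chi=0$. Outside the cones $W$ vanishes on $S_\rho$ except on a set of area $O(\rho^4)$, where $|x|\ge c_\delta\rho$ and so $|W|\le C_\delta\rho^{-6}$. Lemma~\ref{lem:2} thus gives
\[
\rho\int_{S_\rho}W\chi^2\ge2\Gamma-C\delta .
\]
Next, $\psi_3\psi_4\le C\rho^{-2}\phi^2(\jb{\xi_3}^{-2}+\jb{\xi_4}^{-2})$, so $\int_{S_\rho}\psi_3\psi_4\le C\rho$. By (\ref{meas}) and (\ref{two}),
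\[
\rho^{-1}\int_{S_\rho}\Phi^2=(16\pi^4+o(1))\,t .
\]

Take $\Psi=\Phi\chi f(\ln\rho)$ with $f$ supported in $[\ln R,T]$, where $T=\frac12|\ln z|-\ln|\ln z|$. On this interval $zte^{2t}\le\delta$ for small $z$. The gradients of $\chi$ and of $f(\ln\rho)$ are orthogonal, and (\ref{gsr}) gives
\[
Q[\Psi]+z\|\Psi\|^2\le\int\bigl[(16\pi^4+\delta)\,tf'^2-(2\Gamma-C\delta)f^2\bigr]dt .
\]
Note that $2\Gamma/(16\pi^4)=2/\sin^2\vartheta$. We apply (\ref{bessel}) and let $z\to0$ and then $\delta\to0$. This gives $\liminf N(z)|\ln z|^{-1/2}\ge2/(\pi\sin\vartheta)$.

\emph{Upper bound on $N(z)$.} Let $r=\min_{i,a}\dist(X,X_{ia})$ and put
\[
\beta_0=\frac\pi2\bigl[1-\eta(\rho/R)\bigr],\qquad
\beta=\frac\pi2\Bigl[1-\eta\Bigl(\frac{2\min(d_3,d_4)}{\delta\rho}\Bigr)\Bigr]\ell_\sigma(r/\rho).
\]
The support of $\beta$ lies in $\Omega=\{r\le\sigma\rho,\ d_3,d_4\ge\delta\rho/2\}$. We have $|\nabla\beta|\le\epsilon_\sigma/r$, where $\epsilon_\sigma=C/|\ln\sigma|+C_\delta\sigma$. Since $X_{12}\cap X_{ia}=\Pi_a$, for small $\sigma$ we have $|x|\ge c_\delta\rho$ on $\Omega$. Set
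\[
\Psi_0=\Psi\cos\beta_0,\qquad\Psi_1=\Psi\sin\beta_0\sin\beta,\qquad\Psi_2=\Psi\sin\beta_0\cos\beta .
\]
The IMS formula reads
\begin{equation}\label{ims}
Q[\Psi]=\sum_{j=0}^2\Bigl(Q[\Psi_j]-\int|\nabla\beta_0|^2\Psi_j^2\Bigr)-\int|\nabla\beta|^2(\Psi_1^2+\Psi_2^2).
\end{equation}

Consider $\Psi_1$. On its support $v_{12}=0$. At a point $X\ne0$ with $d_3,d_4\ge\delta\rho/2$, the pairs other than $\{1,2\}$ for which $X\in X_{ik}$ belong to one of the families
\[
\{13,14,34\},\qquad\{23,24,34\},\qquad\{13,24\},\qquad\{14,23\}.
\]
By R3, the potentials of any one family are bounded from below by $-(1-c_0)H_0$. For the last two families we use that the two potentials depend on orthogonal variables. We choose a finite quadratic partition of unity on this region, homogeneous of degree zero and independent of $\sigma$, such that for $\rho\ge R$ only potentials of one family are present on each piece. The IMS formula gives
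\[
Q[\Psi_1]\ge c_0\|\nabla\Psi_1\|^2-C_\delta\int\rho^{-2}\Psi_1^2 .
\]
On $\Omega$ we have $\rho^{-2}\le\sigma^2r^{-2}$, and Hardy's inequality gives $\int r^{-2}u^2\le16\|\nabla u\|^2$. Hence, for small $\sigma$,
\begin{equation}\label{part1}
Q[\Psi_1]-\int|\nabla\beta|^2\Psi_1^2\ge\frac{c_0}2\|\nabla\Psi_1\|^2 .
\end{equation}

Now write $\Psi_2=\Phi g$. The function $g$ is supported in $\rho\ge R$. For large $R$ we have $Wg=0$ outside $\cC_3\cup\cC_4$, because there $W\ne0$ implies $r\le\sigma^2\rho$ and so $\beta=\pi/2$. On $\Omega$ we have $\Phi^2\le C_\delta\rho^{-6}$. Hardy's inequality for $\rho^{-3}g$ and (\ref{K4}) give
\[
\int|\nabla\beta|^2\Psi_2^2\le C_\delta\epsilon_\sigma^2\int\bigl(\rho^{-6}|\nabla g|^2+\rho^{-8}g^2\bigr)\le C_\delta\epsilon_\sigma^2\,\cB\le\delta\cB
\]
for small $\sigma$. From (\ref{gsr}), $v_{34}\ge0$ and (\ref{exch}) we obtain
\begin{equation}\label{part2}
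Q[\Psi_2]-\int|\nabla\beta|^2\Psi_2^2\ge\cD-\Gamma\|f\|^2-C\delta\cB .
\end{equation}

The functions $\Psi_0$ and $\nabla\beta_0$ are supported in the ball $\rho\le2R$. By Rellich's theorem in this ball, finitely many linear conditions on $\Psi$ ensure that
\[
\int|\nabla\beta_0|^2\Psi_0^2\le Q[\Psi_0],\qquad
\int|\nabla\beta_0|^2\Psi_1^2\le\frac{c_0}2\|\nabla\Psi_1\|^2,\qquad
\int|\nabla\beta_0|^2\Psi_2^2\le\delta\cD .
\]
These conditions do not depend on $z$. If they hold, then (\ref{ims})--(\ref{part2}) and (\ref{K3}) give
\[
Q[\Psi]+z\|\Psi\|^2\ge(1-C\delta)\cD-(\Gamma+C\delta)\|f\|^2+z\int e^{2t}(f_3^2+f_4^2)\,dt .
\]
For large $R$ the two regions in (\ref{K2}) and the region in Lemma~\ref{lem:3} below are disjoint. Adding the three estimates we get
\[
(1+C\delta)\cD\ge8\pi^4\int t(f_3'^2+f_4'^2)\,dt+\Gamma\int(f_3-f_4)^2dt-C\delta\|f\|^2 .
\]
In terms of $f_\pm=(f_3\pm f_4)/\sqrt2$ this yields
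\begin{equation}\label{final}
\begin{split}
Q[\Psi]+z\|\Psi\|^2\ge{}&\int_{\ln R}^\infty\bigl[8\pi^4(1-C\delta)\,tf_+'^2-(\Gamma+C\delta-ze^{2t})f_+^2\bigr]dt\\
&+(\Gamma-C\delta)\int_{\ln R}^\infty f_-^2\,dt .
\end{split}
\end{equation}
For small $\delta$ the last term is non--negative. The first integrand is non--negative for $t\ge T=\frac12|\ln z|+C$. By (\ref{bessel}), the right side of (\ref{final}) becomes non--negative after $\frac2\pi\sqrt{\lambda T}+O(1)$ further linear conditions on $f_+$, where $\lambda=2/\sin^2\vartheta+O(\delta)$. Thus $N(z)$ is finite. Letting $z\to0$ and then $\delta\to0$ gives $\limsup N(z)|\ln z|^{-1/2}\le2/(\pi\sin\vartheta)$.
\end{proof}

It remains to prove the estimate that makes the combination $f_-$ repulsive. The argument is Thomson's principle: a Dirichlet integral is bounded from below by means of a test flow. The flow is built from the two universal tails.

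\begin{lemma}\label{lem:3}
Let $p=d_4^2/(d_3^2+d_4^2)$. Then
\[
\int_{\delta^2\le p\le1-\delta^2}\Phi^2|\nabla g|^2\,dX\ge\Gamma\int(f_3-f_4)^2dt-C\delta\cB .
\]
\end{lemma}

\begin{proof}
Put $G_a=d_a^{-2}$ and
\[
Y=G_4\nabla G_3-G_3\nabla G_4=(G_3+G_4)^2\nabla p .
\]
This field is tangent to the spheres $S_\rho$. With $L$ as in Sec.~\ref{sec:2} we have $LG_a=-4d_a^{-4}(1+x\cdot\nabla\ln\phi)$, which vanishes for $|x|>r_0$. Hence
\begin{equation}\label{divY}
|\dv(\phi^2Y)|\le C_\delta\,\phi^2\rho^{-6}\,1_{\{|x|\le r_0\}}\qquad(\delta^2\le p\le1-\delta^2).
\end{equation}

The same computation shows that $|x|^{-2}Y$ is divergence free away from $\Pi_3\cup\Pi_4$. There is no source on $\{x=0\}$, since the $x$--component of this field is $O(|x|^{-1})$. So its flux through a level set of $p$ in the unit sphere does not depend on the level. We compute it through $\{d_3=\epsilon\}$ as $\epsilon\to0$. There the normal component of $Y$ is $2\epsilon^{-3}\sin^{-2}\vartheta\,(1+O(\epsilon))$, and the integral of $|x|^{-2}$ is $2\pi\cdot4\pi^3\epsilon^3(1+o(1))$. The flux is therefore $\Gamma$.

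Let $\nu=\phi^2\,Y\cdot\nabla p\ge0$. By the coarea formula and dominated convergence,
\begin{equation}\label{coarea}
\lim_{\rho\to\infty}\rho\int_{S_\rho}k(p)\,\nu=\Gamma\int_0^1k(p)\,dp
\end{equation}
for every bounded function $k$ supported in $[\delta^2,1-\delta^2]$.

Now let $k$ be equal to $1$ on $[2\delta^2,1-2\delta^2]$, equal to $0$ outside $[\delta^2,1-\delta^2]$, and linear on the two remaining intervals. Put $J=k(p)\phi^2Y$ and $\tau=f_3(\ln\rho)-f_4(\ln\rho)$. Completing the square gives
\begin{equation}\label{thomson}
\int_{\delta^2\le p\le1-\delta^2}\Phi^2|\nabla g|^2\ge2\int\tau J\cdot\nabla g-\int\tau^2|J|^2\Phi^{-2}.
\end{equation}
We have $|J|^2\Phi^{-2}=k^2\nu\,\phi^2(G_3+G_4)^2\Phi^{-2}$. By (\ref{tail}) the factor multiplying $k^2\nu$ is bounded on $\supp k(p)$ and tends to $1$ along almost every ray. As in (\ref{coarea}), the last integral in (\ref{thomson}) is then at most $(\Gamma+\delta)\int\tau^2dt$.

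Since $J\cdot\nabla\tau=0$, integration by parts gives
\[
\int\tau J\cdot\nabla g=\delta^{-2}\int_{\Lambda_3}\nu\tau g-\delta^{-2}\int_{\Lambda_4}\nu\tau g-\int\tau g\,k(p)\dv(\phi^2Y).
\]
The part of $S_\rho$ with $|x|\le r_0$ has area $O(\rho^4)$. By (\ref{divY}), (\ref{K4}) and the Cauchy--Schwarz inequality, the last term is at most $C_\delta R^{-1/2}\cB\le\delta\cB$ in absolute value.

On $\Lambda_a$ we have $|\nabla p|\le C\delta/\rho$, so $\delta^{-2}\nu\le C\mu_a\rho^{-2}$. By (\ref{K1}) we can replace $g$ by $f_a$ in the integral over $\Lambda_a$, with an error of at most $C\delta\cB$. Then (\ref{coarea}) yields
\[
\int\tau J\cdot\nabla g=\Gamma\int\tau^2dt+O(\delta\cB).
\]
Substituting this into (\ref{thomson}) proves the lemma.
\end{proof}

\begin{lemma}\label{lem:4}
For any positive masses there exist potentials satisfying R1--3.
\end{lemma}

\begin{proof}
Take a radial $V_{12}\le0$ at critical coupling. Let $V_{ia}=\lambda_aV^0_{ia}$, where $V^0_{ia}\le0$ is even, bounded, compactly supported, and normalized so that the pair $\{i,a\}$ is critical for $\lambda_a=1$.

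We first show that $h_a$ has negative spectrum for $\lambda_a=1$. In the variables $s_i=r_i-r_a$ the kinetic energy of the triple is the sum of the kinetic energies of the pairs $\{i,a\}$ and of a term bilinear in $\nabla_{s_1}$ and $\nabla_{s_2}$. Let $\phi_i$ be the positive zero energy solutions of these pairs. They are even, and $\phi_i\le C\jb{s_i}^{-1}$. Take the trial function $\phi_1(s_1)\phi_2(s_2)\chi(u)$, where $u^2=|s_1|^2+|s_2|^2$. The bilinear term has zero expectation by parity. The two pair Hamiltonians contribute at most $C\int\chi'(u)^2u\,du$. This can be made arbitrarily small while $\chi=1$ on a fixed interval $[0,u_0]$. The contribution of $v_{12}$ stays below a negative constant, so the energy is negative.

Thus $h_a(\lambda)\ge0$ for $\lambda$ in a maximal interval $[0,\lambda_a^*]$ with $\lambda_a^*<1$. Fix $\lambda'\in(\lambda_a^*,1)$. The construction of the supersolution $\bar u$ in Sec.~\ref{sec:2} uses only the assumptions on the pairs, so it applies to $h_a(\lambda')$. By F1 and the IMS formula, $h_a(\lambda')\ge-C1_B$ for some ball $B$. If $h_a(\lambda_a^*)$ were not critical, we would have $h_a(\lambda_a^*)\ge c1_B$. A convex combination would then give $h_a(\lambda)\ge0$ for some $\lambda>\lambda_a^*$, which is impossible. So R2 and the first part of R3 hold for $\lambda_a=\lambda_a^*$.

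Fix $i$ and choose $\epsilon>0$ with $(1+2\epsilon)\lambda_a^*<1$ for both $a$. As in Sec.~\ref{sec:2}, there are functions $\theta_a(r_i-r_a)\ge1$ that tend to $1$ at infinity and solve $H_0\theta_a=(1+2\epsilon)|v_{ia}|\theta_a$. For large $D$ the function $\theta=\theta_3+\theta_4-1$ satisfies
\[
H_0\theta\ge(1+\epsilon)(|v_{i3}|+|v_{i4}|)\,\theta\qquad\text{where }|r_3-r_4|>D .
\]
By F1, $(1+\epsilon)^{-1}H_0+v_{i3}+v_{i4}\ge0$ on functions supported in this region. Let $V_{34}=K$ for $|r_3-r_4|\le2D$ and $V_{34}=0$ otherwise. For large $K$, the IMS formula in the variable $|r_3-r_4|$ gives the second part of R3.
\end{proof}

We close this section with a derivation of (\ref{law}) that is not rigorous and is not used above. It follows the exchange picture of \cite{nishida}. Replace $v_{12}$ by a Neumann condition for $|x|\Psi$, as in \cite{grid}. Then $|x|$ becomes one more Cartesian coordinate, and the pair behaves like a single particle in four dimensions for which each core is a resonant center. At energy $-k^2$ the Green's function in $\R^4$ at a small distance $D$ is
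\[
\frac1{4\pi^2D^2}+\frac{k^2}{8\pi^2}\ln(kD)+\dots
\]
For two resonant centers at a large distance $D$, the matching condition is $k^2|\ln k|\approx2/D^2$. With $D=\rho\sin\vartheta$ this gives the potential $-2/(\rho^2\ln\rho\,\sin^2\vartheta)$. In two dimensions the $s$--wave has no centrifugal barrier in the variable $t=\ln\rho$. The WKB phase accumulated up to $t=\frac12|\ln z|$ is $2\sqrt{|\ln z|}/\sin\vartheta$, and division by $\pi$ gives (\ref{law}).

\section{Physical Applications}\label{sec:phys}

The pair $\{1,2\}$ may be thought of as two spin--$\frac12$ fermions in the singlet state at infinite scattering length, such as the two neutrons of a halo nucleus. Their spatial wave function is even, so Theorem~\ref{th:3} applies. If $m_1=m_2=m$ and $m_3=m_4=Am$, then
\[
\ln|E_n|\sim-\frac{\pi^2(A+1)}{(A+2)^2}\,n^2 .
\]
The series exists for distinguishable cores and for identical bosonic cores. For identical spin--polarized fermionic cores only finitely many levels remain.

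Confinement of one species to a plane is available in ultracold mixtures \cite{nt}. For identical cores two parameters have to be tuned: the scattering length of the light pair and the threshold of the triple. Heavy cores make the spectrum denser. For the mass ratio $A\approx22$ of cesium and lithium, the coefficient of $-n^2$ is about $0.39$.

Our theorems concern strict confinement and the leading behavior as $n\to\infty$. They do not locate the lowest levels. Nor do they treat the other regime discussed in \cite{nishida}, in which the cores are very heavy but not confined.

\begin{thebibliography}{99}
\bibitem{efimov} V. Efimov, Phys. Lett. B \textbf{33}, 563 (1970).
\bibitem{yafaev} D. R. Yafaev, Math. USSR Sb. \textbf{23}, 535 (1974).
\bibitem{sobolev} A. V. Sobolev, Commun. Math. Phys. \textbf{156}, 101 (1993).
\bibitem{grid4} D. K. Gridnev, \emph{Why there is no Efimov effect for four bosons and related results on the finiteness of the discrete spectrum}, arXiv:1210.5147.
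\bibitem{bbv3} S. Barth, A. Bitter and S. Vugalter, \emph{Decay properties of zero--energy resonances of multi--particle Schr\"odinger operators and why the Efimov effect does not exist for systems of $N\ge4$ particles}, arXiv:1910.04139.
\bibitem{grid} D. K. Gridnev, \emph{Universal angular probability distribution of three particles near zero energy threshold}, arXiv preprint (December 2011).
\bibitem{nishida} Y. Nishida, \emph{Semisuper Efimov effect induced by resonant pair exchange in mixed dimensions}, arXiv:2503.23909.
\bibitem{hongo} M. Hongo and D. T. Son, Phys. Rev. Lett. \textbf{128}, 212501 (2022).
\bibitem{nishida17} Y. Nishida, \emph{Semisuper Efimov effect of two--dimensional bosons at a three--body resonance}, arXiv:1702.07532.
\bibitem{rau} J. Rau and M. R. Schulz, \emph{On the Efimov effect for four particles in dimension two}, arXiv:2602.05942.
\bibitem{nt} Y. Nishida and S. Tan, \emph{Liberating Efimov physics from three dimensions}, Few--Body Syst. \textbf{51}, 191 (2011).
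\bibitem{bbv12} S. Barth, A. Bitter and S. Vugalter, \emph{The absence of the Efimov effect in systems of one-- and two--dimensional particles}, arXiv:2010.08452.
\bibitem{hsv} D. Hundertmark, M. R. Schulz and S. Vugalter, \emph{Why a system of three bosons on separate lines can not exhibit the confinement induced Efimov effect}, arXiv:2411.19263.
\bibitem{os} Yu. N. Ovchinnikov and I. M. Sigal, Ann. Phys. \textbf{123}, 274 (1979).
\bibitem{tamura} H. Tamura, J. Funct. Anal. \textbf{95}, 433 (1991).
\bibitem{vz} S. A. Vugal'ter and G. M. Zhislin, Commun. Math. Phys. \textbf{87}, 89 (1982).
\bibitem{pinchover} Y. Pinchover, \emph{Topics in the theory of positive solutions of second--order elliptic and parabolic partial differential equations}, Proc. Sympos. Pure Math. \textbf{76}, Part 1, 329 (2007).
\bibitem{fks} E. B. Fabes, C. E. Kenig and R. P. Serapioni, Commun. Partial Differential Equations \textbf{7}, 77 (1982).
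\bibitem{hkm} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations} (Oxford University Press, 1993).
\end{thebibliography}

\end{document}
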